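\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Ass}{Assumption}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fso}{\mathfrak{so}}
\newcommand{\fgl}{\mathfrak{gl}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title[Jacobi diagrams and marked surfaces]{The algebra behind trivalent Wilson loop
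classes: Jacobi diagrams are marked surfaces up to Vogel torsion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that Bar-Natan's thickening map, from connected Jacobi diagrams to marked
surfaces, has a left inverse once a single element $\Delta$ of Vogel's algebra is
inverted. This holds in all degrees, for any number of legs, and with beads in any
group. Thus the common kernel of the $\fsl_N$ and $\fso_N$ weight systems is exactly the
$\Delta$-power torsion. In particular, every diagram with an odd number of unlabelled
legs is torsion, and the known lower bound for the number of Vassiliev invariants has
the right exponent modulo torsion.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The generalized Wilson loops of Cattaneo and Rossi \cite{CR} are observables of $BF$
theory whose expectation values are meant to be cohomology classes of spaces of
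imbedded circles. In odd dimensions the basic ones are governed by the same trivalent
diagrams as Vassiliev invariants, and the resulting classes are nontrivial \cite{CCL}.
The more general observables of \cite{CR} require a Lie algebra coming from an
associative algebra with a trace. Its authors raise the possibility that other
algebraic structures produce further graph cocycles.

For trivalent diagrams this is an old problem about Vassiliev invariants. Bar-Natan
\cite{BN} encoded the weight systems of the classical Lie algebras in a map $\Phi$ that
thickens a diagram into a combination of surfaces, and conjectured that $\Phi$ is
injective. Vogel \cite{V1} disproved this by means of a commutative algebra $\Lambda$
acting on connected diagrams. Further elements of the kernels of Lie algebra weight
systems were constructed in \cite{Li,KLS}. These works show that $\ker\Phi\ne0$, but
they do not limit what it may contain. For example, it contains all diagrams with an
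odd number of unlabelled legs. Their vanishing would mean that rational Vassiliev
invariants cannot detect the orientation of a knot; see \cite{MO} for three loops and
\cite{Ku} for four.

Here we characterize $\ker\Phi$ in all degrees. There is one element
$\Delta\in\Lambda$, nonzero on $\fsl_N$ and $\fso_N$ for almost all $N$, such that a
combination $D$ of diagrams with $v$ trivalent vertices satisfies $\Phi(D)=0$ if and
only if $\Delta^vD=0$ (Theorem~\ref{main}). The reason is that, after $\Delta$ is
inverted, the vertex and the propagator of an associative algebra with trace and
involution can themselves be written as Jacobi diagrams. Modulo torsion, no more
general structure is needed for the trivalent classes. The construction is local, so it
also applies when the edges carry holonomies.

Section~\ref{sec-prel} fixes the notation and states the theorem. In
Section~\ref{sec-ladder} we deduce from a relation of Kneissler that the ladder
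operator is algebraic. In Section~\ref{sec-ext} we use this to adjoin extremal elements
to the universal Lie algebra, and we find a copy of $\fsl_{11}$ in it. In
Section~\ref{sec-class} we show that this subalgebra forces a classical structure, and
that no information was lost on the way. The left inverse of $\Phi$ is built in
Section~\ref{sec-ass}, and Section~\ref{sec-cons} contains the consequences.

Vogel \cite{V2} proposed treating the category of diagrams as a universal Lie algebra,
and studied quotients of it adapted to the classical families. The point of the present
paper is that no relation has to be imposed: localization suffices. The use of extremal
elements rests on \cite{ZK,CSUW}, and Section~\ref{sec-class} follows the method of
root-graded Lie algebras \cite{BM}.

We do not determine the torsion itself. In particular, we do not decide whether odd
diagrams vanish. We also say nothing about vertices of higher valence.

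\section{Preliminaries}\label{sec-prel}

\subsection{Diagrams and Vogel's algebra}
The ground field is $\Q$. Unless stated otherwise, a \emph{diagram} is a connected
unitrivalent graph with at least one trivalent vertex and a cyclic order at each such
vertex. Let $F_n$ be the span of the diagrams with $n$ numbered legs, modulo the AS and
IHX relations. We use the following facts from \cite{V1}.
\begin{itemize}
\item The antisymmetric elements of $F_3$ form a commutative algebra $\Lambda$. It acts
on each $F_n$ by insertion at a trivalent vertex, and the choice of the vertex is
irrelevant.
\item Inserting a bubble on an edge is multiplication by $2t$, where $t\in\Lambda$ is
the triangle.
\item $F_1=0$, while $F_0$ and $F_2$ are free of rank one on the theta graph and the
bubble.
\end{itemize}
We put $\omega=(8t^3-2x_3)/3$, where $x_3\in\Lambda$ is Vogel's ladder element of
degree three.

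Let $G$ be a group. We denote by $\cD(G)$ the analogous space in which the legs carry
labels, possibly repeated, and each oriented edge carries an element of $G$, its
\emph{bead}. Reversing an edge inverts its bead. The three outgoing beads at a vertex
may be multiplied on the left by a common element. IHX is imposed along edges with
trivial bead. The beads on a spanning tree of the inner edges can be removed, so
$\Lambda$ acts on $\cD(G)$. A subscript $v$ will indicate the number of trivalent
vertices.

\subsection{The classical weight systems}
Let $\fg$ be a Lie algebra with a nondegenerate invariant symmetric form, and let
$e_a,e^a$ be dual bases. On $\fg\otimes\fg$ we consider the flip $s$, the projector
$\pi=(1+s)/2$, and
\[
\psi(x\otimes y)=-\sum_a[e_a,x]\otimes[e^a,y],\qquad
E(x\otimes y)=(x,y)\sum_a e_a\otimes e^a .
\]
Thus $\psi^k$ is the ladder with $k$ rungs.

We give $\fsl_N$ the form $\tr(xy)/\hbar$ and $\fso_N$ the form $\tr(xy)/2\hbar$. A
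diagram with $n$ legs then defines an $n$-linear form on each of them, and $\Lambda$
acts through characters with values in $\Q[N,\hbar]$. Set
$(\alpha,\beta,\gamma)=\hbar(-2,2,N)$ for $\fsl_N$ and $\hbar(-2,4,N-4)$ for $\fso_N$.
By \cite{V1}, in these Lie algebras
\begin{equation}\label{cubic}
(\psi-\alpha)(\psi-\beta)(\psi-\gamma)\pi=-\alpha\beta\gamma\,E ,
\end{equation}
and $t=\alpha+\beta+\gamma$, $\omega=(t+\alpha)(t+\beta)(t+\gamma)$. Define $\sigma$ by
\[
(u-\alpha)(u-\beta)(u-\gamma)=u^3-tu^2-2t^2u-\omega+\sigma(u+t).
\]
Then $\sigma\omega$ is also the image of an element of $\Lambda$, the same for both
families.

We call $D$ \emph{classically trivial} if its forms vanish on $\fsl_N$ and $\fso_N$ for
all $N$ and $\hbar$. They then vanish on $\fgl_N$ too, since the center is killed by
every vertex.

\subsection{Thickening}
A \emph{band graph} is a diagram, possibly with beads, in which each edge is declared
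twisted or untwisted. Let $\cM(G)$ be the span of band graphs modulo the bead moves
above and the following moves.
\begin{enumerate}
\item[(M1)] An untwisted edge with trivial bead, joining two distinct trivalent
vertices, may be contracted and then expanded in the other way compatible with the
cyclic order.
\item[(M2)] One may reverse the cyclic order at a vertex and add a twist to each of its
three half-edges. Two twists on one edge cancel.
\item[(M3)] A twist on a leg changes the sign.
\end{enumerate}
A band graph is the spine of a surface with oriented marks on its boundary. Any two
spines of a marked surface are related by (M1) and (M2); this is the dual form of the
connectivity of triangulations under flips \cite{Ha}. So $\cM(1)$ is Bar-Natan's space
of connected marked surfaces. The thickening map \cite{BN} is
\[
\Phi\colon\cD(G)\to\cM(G),\qquad \Phi(\Gamma)=\sum_T(-1)^{|T|}\,\Gamma_T .
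\]
Here $T$ runs over the sets of inner edges, and $\Gamma_T$ is twisted exactly along $T$.

\begin{Thm}\label{main}
Let $N_0\ge23$. There is an element $\Delta\in\Lambda$, nonzero on $\fsl_{N_0}$ and on
$\fso_{N_0}$ at $\hbar=1$, with the following properties.
\begin{enumerate}
\item For every group $G$ and every $v\ge1$ there is a linear map
$\Psi\colon\cM_v(G)\to\cD(G)$ such that $\Psi\Phi(D)=\Delta^vD$ for all
$D\in\cD_v(G)$.
\item For $D\in\cD_v(1)$ the following are equivalent:
\begin{enumerate}
\item $D$ is classically trivial;
\item $\Phi(D)=0$;
\item $\Delta^vD=0$;
\item $\lambda D=0$ for some $\lambda\in\Lambda$ whose two characters are nonzero.
\end{enumerate}
\end{enumerate}
\end{Thm}

\section{The ladder operator}\label{sec-ladder}

\begin{Ass}\label{ass}
In Sections~\ref{sec-ladder}--\ref{sec-class}, $\fg_0$ is one of the Lie algebras
$\fsl_{N_0}$, $\fso_{N_0}$, with $N_0\ge23$ and $\hbar=1$. We denote by $K$ the
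localization of $\Lambda$ at the kernel of the corresponding character $\Lambda\to\Q$.
The \emph{value} of an element of $K$ is its image in the residue field $\Q$.
\end{Ass}

Note that $t$ and $\omega$ are units of $K$.

\subsection{The localized category}
Choose $\delta\in K$ with value $\dim\fg_0$. Consider the $K$-linear symmetric monoidal
category whose objects are the powers of one object $\fg$ and whose morphisms are
arbitrary, possibly disconnected, Jacobi diagrams. Besides AS and IHX we impose three
relations:
\begin{itemize}
\item inserting $\lambda\in\Lambda$ at a vertex is multiplication by $\lambda$;
\item a bubble is $2t$ times an edge;
\item a circle is $\delta$.
\end{itemize}
Let $\cC$ be the additive idempotent completion of this category. Then $\fg$ is a Lie
algebra in $\cC$ with an invariant form. By the facts on $F_0,F_1,F_2$, the
endomorphisms of $\mathbf 1$ and of $\fg$ are scalars in $K$. Evaluation in $\fg_0$ is a
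tensor functor on $\cC$.

For $n\ge1$ the map $K\otimes_\Lambda F_n\to\Hom(\fg^{\otimes n},\mathbf 1)$ is
injective. Indeed, a left inverse is obtained as follows. Replace closed components by
their scalars, and send the remaining graph to zero if it is disconnected. Send a single
edge to the bubble divided by $2t$. This respects all the relations.

We often write multilinear identities between morphisms in terms of elements. The
following are immediate from AS and IHX.
\begin{itemize}
\item Pairing the second factor of $\psi(x\otimes y)$ with $z$ gives $[x,[y,z]]$.
\item $\psi(1-s)$ factors through the bracket, and $\psi^2(1-s)=t\psi(1-s)$.
\item The operator $\sum_{i<j}\psi_{ij}-kt$ on $\fg^{\otimes k}$ is $-\frac12$ times
the Casimir, so it commutes with all morphisms. In particular $\psi_{12}$ commutes with
$\psi_{13}+\psi_{23}$. On a tensor with four legs we have
$\psi_{12}+\psi_{13}+\psi_{23}=2t$ and $\psi_{12}=\psi_{34}$.
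\end{itemize}

\subsection{Kneissler's relation}
Let $f,g$ be polynomials. Place $f(\psi)\pi$ between the pairs of legs $(1,2)$ and
$(3,\bullet)$, and $g(\psi)\pi$ between $(\bullet,4)$ and $(5,6)$. Join the two legs
$\bullet$ and symmetrize in $3,4$. Call the result $[f,g]$. Put
\[
a(u)=u(u-2t)(u+t),\qquad b(u)=u(u-2t)(u^3-tu^2-2t^2u-\omega).
\]
Kneissler proved that, in $F_6$,
\begin{equation}\label{kn}
[a,b]=[b,a].
\end{equation}
This is equation (39) of \cite{K1}, in the form given in \cite[\S2]{K2}. There the
elements $\alpha_{rs}$ are, up to a common factor, our $[u^r,u^s]-[u^s,u^r]$, and the
relation reads
\begin{align*}
3\alpha_{35}={}&9t\alpha_{34}+3t\alpha_{25}-9t^2\alpha_{24}+6t^2\alpha_{15}
+(4t^3+2x_3)\alpha_{23}\\
&-18t^3\alpha_{14}+4t(4t^3-x_3)\alpha_{13}+8t^2(x_3-t^3)\alpha_{12}.
\end{align*}
Expanding $a$ and $b$ shows that this is \eqref{kn}.

For $g\in K[v]$ let $\tau(g)\in\End(\fg)=K$ be the partial trace of $g(\psi)\pi$. Regard
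$X=g(\psi)\pi$ as a tensor with four legs, symmetric in $(1,2)$ and in $(3,4)$. It is
invariant under the Klein four-group. Let $X_{12}=X,X_{13},X_{23}$ be its three images
under permutations of the legs $1,2,3$, where $X_{ij}$ is symmetric in $(i,j)$. Put
$c(g)=\frac12(X_{13}+X_{23})$.

\begin{Lem}\label{cross}
$c(vg)+(\psi-2t)\,c(g)=\frac12(\psi-2t)\,g(\psi)\pi+\frac1{2t}\tau(vg)\,\psi\pi$.
\end{Lem}

\begin{proof}
Apply $\pi_{12}$ to $(\psi_{12}+\psi_{13}+\psi_{23})X_{13}=2tX_{13}$. This gives
\[
\psi\,c(g)+c(vg)+\pi_{12}\psi_{23}X_{13}=2t\,c(g).
\]
The tensor $\Sigma=X+2c(g)$ is totally symmetric, and
$X_{13}=\frac12(\Sigma-X_{23})+\frac12(X_{13}-X_{12})$. We have
\[
\pi_{12}\psi_{23}\Sigma=\tfrac12(2t-\psi)\Sigma,\qquad
\pi_{12}\psi_{23}X_{23}=c(vg).
\]
The tensor $Z=X_{13}-X_{12}$ is antisymmetric in $(2,3)$ and in $(1,4)$. Hence
$t\psi_{23}Z=\psi_{23}\psi_{14}Z$ consists of two brackets joined by an endomorphism of
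$\fg$. So $\pi_{12}\psi_{23}Z$ is a scalar multiple of $\psi\pi$.

This proves the formula with an unknown coefficient of $\psi\pi$. To find it, contract
the legs $1,2$. This turns $\psi$ into $2t$ and $c(vg)$ into $\tau(vg)$.
\end{proof}

\begin{Prop}\label{alg}
There is a monic cubic $Q\in K[u]$ with $\psi(\psi-2t)Q(\psi)\pi=0$, whose value is the
polynomial $(u-\alpha)(u-\beta)(u-\gamma)$ of $\fg_0$.
\end{Prop}

\begin{proof}
Let $A(u,v)=a(u)b(v)-b(u)a(v)$. We may apply $\psi$ to the legs $(1,2)$ or $(5,6)$ of
\eqref{kn}. Hence $\sum_i[f_i,g_i]=0$ whenever $\sum_if_i(u)g_i(v)$ is a multiple of
$A$. Contracting the legs $4$ and $5$ gives
\[
\sum_if_i(\psi)\bigl(\tau(g_i)\pi+c(g_i)\bigr)=0 .
\]
Take the multiple $(u+v-2t)A(u,v)h(v)$, with $h\in K[v]$. By Lemma~\ref{cross} and
$A(u,u)=0$, we obtain $q(\psi)\pi=0$, where
\begin{gather*}
q(u)=a(u)\bigl(uL_1(b)+L_0(b)\bigr)-b(u)\bigl(uL_1(a)+L_0(a)\bigr),\\
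L_1(g)=\tau\bigl((1+v/2t)gh\bigr),\qquad L_0(g)=\tau\bigl((v-2t)gh\bigr).
\end{gather*}

The standard traces in $\fg_0$ are $\tau(v)=-t$, $\tau(v^2)=3t^2$ and $\tau(v^3)=t^3$.
Together with \eqref{cubic} they show that $\tau(a)$ has value $0$, and that $\tau(va)$
has the value of $-3t\omega$. So we can choose $h=v+h_0$, with $h_0\in K$, such that
$L_1(a)=0$. Then $L_0(a)=-4t\,\tau(ah)$ is a unit.

Therefore $q=-L_0(a)\,u(u-2t)Q(u)$ with $Q$ a monic cubic. At the eigenvalues
$\alpha,\beta,\gamma,2t$ of $\psi$ on $S^2\fg_0$ we have $b=-\sigma a$. So $L_i(b)$ and
$-\sigma L_i(a)$ have the same value, and $Q$ has value
$u^3-tu^2-2t^2u-\omega+\sigma(u+t)$.
\end{proof}

We now replace $K$ by a localization of the splitting algebra of $Q$ at a maximal
ideal. This is a faithfully flat local extension with residue field $\Q$. Thus from now
on $Q=(u-\alpha)(u-\beta)(u-\gamma)$ with $\alpha,\beta,\gamma\in K$. The value of
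$\alpha$ is $-2$, and the values of $\beta$, $\gamma$ and $t$ are positive.

\section{Extremal elements}\label{sec-ext}

\subsection{Cartan powers}

\begin{Lem}\label{proj}
For each $k\ge0$ there is an idempotent $P_k\in\End(\fg^{\otimes k})$, a polynomial in
the $\psi_{ij}$ and the permutations, with the following property. A morphism into
$\fg^{\otimes k}$ factors through the image $Y_k$ of $P_k$ if and only if all $s_{ij}$
act on it by $1$ and all $\psi_{ij}$ by $\alpha$.
\end{Lem}

\begin{proof}
Take $P_0=1$ and $P_1=1$. Given $Y_k$, denote the last factor of $Y_k\otimes\fg$ by $*$
and the inclusion into $\fg^{\otimes(k+1)}$ by $J$. The operator
$Z_k=\sum_{i\le k}\psi_{i*}-k\alpha$ preserves $Y_k\otimes\fg$.

Call a polynomial \emph{positive} if it is a product of factors $z-\kappa$, where each
$\kappa\in K$ has positive value. Along with the construction we prove that $Z_k$ is
killed by $z$ times a positive polynomial. This is clear for $Z_0=0$. Let $k\ge1$.

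Call a morphism $Y_k\otimes\fg\to\fg^{\otimes(k+1)}$ \emph{lower} if it is a sum of
morphisms factoring through $Y_{k-1}\otimes\fg$. Write $\equiv$ for equality modulo
lower morphisms. For instance $\psi_{i*}(1-s_{i*})J$ is lower. Naturality of the Casimir
gives
\[
\varphi Z_k=(Z_{k-1}+t-k\alpha)\varphi\qquad\text{for all }
\varphi\colon Y_k\otimes\fg\to Y_{k-1}\otimes\fg .
\]
By induction, one positive polynomial in $Z_k$ kills all lower morphisms from the right.

For a polynomial $f$ put $\theta_f=f(\psi_{1*})(\psi_{1*}-\alpha)\pi_{1*}$. We claim that
$\theta_f\psi_{i*}J\equiv0$ for $2\le i\le k$. Let
\[
\theta'=s_{i*}\theta_fs_{i*}=f(\psi_{1i})(\psi_{1i}-\alpha)\pi_{1i}.
\]
It kills $J$ and commutes with $\psi_{1*}+\psi_{i*}$, so
$\theta'(\psi_{1*}+\psi_{i*})J=0$. The two summands are equal, because
$\theta's_{1i}=\theta'$ and $s_{1i}J=J$. So both vanish, and
\[
\theta_f\psi_{i*}J=s_{i*}\theta's_{i*}\psi_{i*}J\equiv s_{i*}\theta'\psi_{i*}J=0 .
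\]

It follows that $\theta_fJ(Z_k+k\alpha)\equiv\theta_{uf}J$. By Proposition~\ref{alg},
$\theta_f=0$ for $f=u(u-2t)(u-\beta)(u-\gamma)$. For this $f$ the morphism
$\theta_1Jf(Z_k+k\alpha)$ is therefore lower, and $f(z+k\alpha)$ is positive. Hence there
is a positive polynomial $q$ such that
\[
(\psi_{i*}-\alpha\pi_{i*})\,J\,q(Z_k)=0\qquad(1\le i\le k).
\]

So $\psi_{ij}=\alpha\pi_{ij}$ on $Jq(Z_k)$ for all pairs of factors, and this condition
is stable under permutations. Since $q(0)$ is a unit, we can define
\[
P_{k+1}=\mathrm{Sym}\circ q(0)^{-1}q(Z_k)\circ(P_k\otimes1).
\]
It satisfies the required equations and fixes every morphism that satisfies them.

Finally, on $Jq(Z_k)$ the operator $Z_k$ acts as $\alpha(\sum_i\pi_{i*}-k)$. On
$S_k$-invariants, $\sum_i\pi_{i*}$ has the eigenvalues $k$ and $(k-1)/2$. Thus
$Z_k\bigl(Z_k+\frac{k+1}2\alpha\bigr)q(Z_k)=0$, which completes the induction.
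\end{proof}

\subsection{Adjoining extremal elements}
We have inclusions $Y_{k+l}\subset Y_k\otimes Y_l$. For a family $\mathbf k=(k_{ij})$ of
nonnegative integers, indexed by $1\le i\ne j\le11$, let
$Y_{\mathbf k}=\bigotimes Y_{k_{ij}}$. Define a tensor category $\cC[e]$, with the same
objects as $\cC$, by
\[
\Hom_{\cC[e]}(X,X')=\bigoplus_{\mathbf k}\Hom_{\cC}(Y_{\mathbf k}\otimes X,X').
\]
Composition and tensor product use the above inclusions.

One should think of these morphisms as polynomial functions of $110$ tautological
elements $e_{ij}\colon\mathbf 1\to\fg$. They satisfy
$\psi(e_{ij}\otimes e_{ij})=\alpha\,e_{ij}\otimes e_{ij}$, that is,
\begin{equation}\label{extr}
[e_{ij},[e_{ij},z]]=\alpha\,(e_{ij},z)\,e_{ij}.
\end{equation}

Since $N_0\ge23$, $\fg_0$ contains the standard $\fsl_{11}$. On it the form is
$\tr(xy)$, and its matrix units satisfy
$\psi(E_{ij}\otimes E_{ij})=-2E_{ij}\otimes E_{ij}$. So evaluation in $\fg_0$ extends to
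$\cC[e]$ by $e_{ij}\mapsto E_{ij}$.

A Lie algebra over $\Q$ generated by finitely many elements $x$ with $(\ad x)^2=0$ is
nilpotent \cite{ZK}. As in \cite[\S4]{CSUW}, we apply this to the associated graded, for
the filtration by length, of the Lie algebra generated by the $e_{ij}$ over
$\End_{\cC[e]}(\mathbf 1)$. By \eqref{extr}, we find that finitely many Lie monomials
span this Lie algebra.

Choose a finitely generated $\Q$-subalgebra $B\subset\End_{\cC[e]}(\mathbf 1)$
containing $\alpha$, the pairings of these monomials, and coefficients expressing their
brackets. Their $B$-span $L$ is a Lie algebra, finite as a $B$-module. Let $\fq$ be the
kernel of the evaluation $B\to\Q$, and $\widehat B$ the $\fq$-adic completion. Let $\cC'$
be the idempotent completion of $\widehat B\otimes_B\cC[e]$. Since $B_\fq\to\widehat B$
is faithfully flat,
\begin{equation}\label{flat}
\varphi=0\text{ in }\cC'\quad\Longrightarrow\quad
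F\varphi=0\text{ in }\cC[e]\text{ for some }F\in B\setminus\fq .
\end{equation}

\begin{Lem}\label{levi}
There is a Lie homomorphism $\iota\colon\fsl_{11}(\Q)\to\Hom_{\cC'}(\mathbf 1,\fg)$ with
$\iota(E_{12})=e_{12}$ and $(\iota x,\iota y)=-2\alpha^{-1}\tr(xy)$.
\end{Lem}

\begin{proof}
Put $e=e_{12}$ and $f=-2e_{21}/\bigl(\alpha(e_{12},e_{21})\bigr)$. By \eqref{extr},
$(e,[e,f],f)$ is an $\fsl_2$-triple in $\widehat L=\widehat B\otimes_BL$.

The finite-dimensional Lie algebra $\bar L=L/\fq L$ maps onto $\fsl_{11}(\Q)$ by
evaluation. The image of the triple lies in a Levi subalgebra
$\mathfrak s\times\mathfrak s'$ of $\bar L$, where $\mathfrak s$ maps isomorphically onto
$\fsl_{11}$ and $\mathfrak s'$ maps to zero. Apply $(\ad e)^2$ to the
$\mathfrak s$-component of $f$. Since $(\ad e)^2\bar L\subset\Q e$, we get
$e\in\mathfrak s$, and then $f\in\mathfrak s$. So there is a homomorphism
$\fsl_{11}\to\bar L$ sending $E_{12},E_{21}$ to $e,f$.

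The quotients $\fq^jL/\fq^{j+1}L$ are finite-dimensional. By the vanishing of
$H^2(\fsl_{11},-)$, the homomorphism lifts to $\widehat L$. By the vanishing of
$H^1(\fsl_2,-)$, we can conjugate the lift so that it sends $E_{12},E_{21}$ to $e,f$.
The induced form on $\fsl_{11}$ is invariant, and $(e,f)=-2/\alpha$.
\end{proof}

\section{The classical structure}\label{sec-class}

In the first two subsections we work in $\cC'$ and multiply the form by the unit
$-\alpha/2$. This makes $\alpha=-2$ and leaves the value of $t$ unchanged. It multiplies
all diagrams with given numbers of vertices and legs by one and the same unit.

\subsection{The weights}
By Lemma~\ref{levi}, $\fsl_{11}$ is an orthogonal summand of $\fg$. By \eqref{extr},
$E_{12}^2$ acts by zero on its complement. The two-sided ideal of $U(\fsl_{11})$
generated by $E_{12}^2$ contains all the $E_{ij}^2$. So the quotient is
finite-dimensional, hence semisimple, and its simple modules are the exterior powers of
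$\Q^{11}$. Therefore
\[
\fg=\fsl_{11}\oplus\bigoplus_{p=0}^{10}\textstyle\bigwedge^p\Q^{11}\otimes U_p .
\]
Here $\fm=U_0$ is the centralizer of $\fsl_{11}$, and $U_{11-p}$ is dual to $U_p$.

The weights of $\bigwedge^p\Q^{11}$ are the indicator vectors $\mu_I$ with $|I|=p$, taken
modulo constant vectors, and
\[
(\mu_I,\mu_J)=|I\cap J|-|I||J|/11 .
\]
Let $\mu=\mu_I$ and $\nu=\mu_J$ be nonzero, with $|I|=p$ and $|J|=q$. Identify
$\fg_\mu$, $\fg_{-\mu}$, $\fg_\nu$ with $U_p$, $U_p^*$, $U_q$ by the standard weight
vectors. For $x,y,z$ in these three spaces,
\begin{equation}\label{triple}
[[x,y],z]=(\mu,\nu)(x,y)z+[x,y]_\fm\cdot z .
\end{equation}
The map $[\ ,\ ]_\fm$ is adjoint to the action of $\fm$ on $U_p$. So the last term
depends only on $p$ and $q$. By the Jacobi identity,
\begin{equation}\label{null}
\fg_{\mu+\nu}=\fg_{\nu-\mu}=0\quad\Longrightarrow\quad
[x,y]_\fm\cdot z=-(\mu,\nu)(x,y)z .
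\end{equation}

\begin{Lem}\label{weights}
We have $U_p=0$ for $3\le p\le8$. Put $U=U_1$ and $W=U_2$. Then $\dim W$ is an
idempotent, so $\cC'$ is a product of two categories. In the first, $W=0$. In the second,
$W$ is invertible and the flip of $W\otimes W$ is the identity. In both, $\dim U$ is
invertible.
\end{Lem}

\begin{proof}
Let $p=q\in\{4,5\}$. The hypothesis of \eqref{null} holds both for $|I\cap J|=1$ and for
$|I\cap J|=2$, since $\mu\pm\nu$ is then neither a root nor an indicator vector. The two
values of $(\mu,\nu)$ differ by $1$. So $(x,y)z=0$ identically, which means $U_p=0$. By
duality $U_6=U_7=0$. For $p=q=3$ we can now argue in the same way with $|I\cap J|=0,1$.

For $p=q=2$, disjoint $I$ and $J$ give $[x,y]_\fm\cdot z=\frac4{11}(x,y)z$. Then
\eqref{triple} with $I=J$ gives $[[x,y],z]=2(x,y)z$. As $\fg_{2\mu}=0$, this is symmetric
in $x$ and $z$. So the flip of $W\otimes W$ is the identity. Its partial trace gives
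$(\dim W)\,\mathrm{id}_W=\mathrm{id}_W$. Hence $\dim W$ is idempotent, and $W=0$ where it
vanishes. Where it equals $1$, the identity $(x,y)z=(z,y)x$ shows that evaluation and
coevaluation of $W$ are mutually inverse.

Finally, the Killing form of $\fg$ is $2t$ times the given form. Computing it on a
coroot gives
\[
t=11+\dim U+9\dim W .
\]
The value of $t$ is at least $21$, so $\dim U$ is invertible.
\end{proof}

In the second category we may assume $W=\mathbf 1$. To achieve this, replace
$\Hom(X,X')$ by $\bigoplus_{n\in\mathbb Z}\Hom(W^{\otimes n}\otimes X,X')$ and complete
again. This extension is faithful.

\subsection{The classical ideal}

\begin{Prop}\label{ideal}
In each of the two categories, $\fg$ is an orthogonal sum of ideals
$\tilde\fg\oplus\fk$ with $\fsl_{11}\subset\tilde\fg$. In the first,
$\tilde\fg\cong\fsl(V)$ with the form $\tr(xy)$, for an object $V$ of invertible
dimension. In the second, $\tilde\fg\cong\fso(V)$ with the form $\frac12\tr(xy)$, for an
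object $V$ with a nondegenerate symmetric form.
\end{Prop}

\begin{proof}
By Lemma~\ref{weights}, $\fg$ is $\mathbb Z$-graded in degrees $-2,\dots,2$, with
$\fg_1=\Q^{11}\otimes U$ and $\fg_2=\bigwedge^2\Q^{11}\otimes W$. Its part of degree zero
is $\fsl_{11}\oplus\fm$. Let $v_i$ be the basis of $\Q^{11}$. By equivariance,
\[
[v_1\otimes x,v_2\otimes z]=b(x,z)\,v_1\wedge v_2
\]
for a symmetric form $b$ on $U$. In the first case $b=0$.

In the second case put $X=v_1\wedge v_2$, and let $Y$ be the dual vector of opposite
weight. Define $z^\flat=b(z,\cdot)$ and, for $y\in U^*$, define $y^\sharp$ by
$[v_1^*\otimes y,X]=v_2\otimes y^\sharp$. Apply \eqref{null} with $I=\{1,2\}$ and
$J=\{3\}$, and then \eqref{triple} with $J=\{2\}$. We get
\[
v_2\otimes z=[[X,Y],v_2\otimes z]=[X,[Y,v_2\otimes z]].
\]
Invariance of the form gives $[Y,v_2\otimes z]=-v_1^*\otimes z^\flat$. So
$(z^\flat)^\sharp=z$. As $b$ is symmetric, it is nondegenerate and $\sharp=\flat^{-1}$.

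In both cases invariance gives $[v_2\otimes z,v_1^*\otimes y]=(z,y)E_{21}$. The Jacobi
identity for $v_1\otimes x$, $v_1^*\otimes y$, $v_2\otimes z$ now reads
\begin{equation}\label{theta}
[x,y]_\fm\cdot z=(z,y)\,x-b(x,z)\,y^\sharp+\tfrac1{11}(x,y)\,z .
\end{equation}

Let $\rho\colon\fm\to\End(U)=U\otimes U^*$ be the action. It takes values in an
orthogonal summand $\tilde\fm$ of $\End(U)$. In the first case we take
$\tilde\fm=\End(U)$. In the second we take $\tilde\fm=\fso(U)\oplus\mathbf 1$, which is
possible because $b$ is $\fm$-equivariant and $\fm$ acts on $W$ by scalars.

The operator $\rho\rho^\dagger$ is given by \eqref{theta}, and it is invertible on
$\tilde\fm$. In the first case it acts by $1$ on the traceless part and by $t/11$ on the
scalars. In the second it acts by $2$ on $\fso(U)$ and by $\dim U/11$ on the scalars.
Thus $\fm=\rho^\dagger(\tilde\fm)\oplus\fk$ orthogonally, where $\fk=\ker\rho$.

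The summand $\fk$ is an ideal of $\fm$. It commutes with $\fsl_{11}$ and with
$\fg_{\pm1}$. It also commutes with $\fg_{\pm2}$, since these are generated by
$\fg_{\pm1}$. So $\fk$ is an ideal of $\fg$, and so is $\tilde\fg=\fk^\perp$.

The metric Lie algebra $\tilde\fg$ is determined by $U$ and $b$. Indeed, $\rho$
identifies $\tilde\fg\cap\fm$ with the Lie algebra $\tilde\fm$, and \eqref{theta}
determines its form. Its action on $W$ is determined by the equivariance of $b$. The
remaining components of the invariant $3$-form have degrees $(1,1,-2)$ and $(-1,-1,2)$,
and they are given by $b$ and $\sharp$.

The same description applies to $\fsl(\Q^{11}\oplus U^*)$ in the first case, where
$\dim V=t$. In the second case it applies to $\fso(\Q^{11}\oplus U\oplus\Q^{11*})$, with a
suitable nonzero multiple of $b$ as the form on $U$. This gives the isomorphisms.
\end{proof}

\subsection{Descent}

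\begin{Thm}\label{faith}
Let $n\ge1$ and let $D\in F_n$ be classically trivial. Then $\lambda D=0$ for some
$\lambda\in\Lambda$ that is nonzero on $\fg_0$.
\end{Thm}

\begin{proof}
Since $\hbar$ is a variable, we may assume that $D$ is homogeneous.

For any object $V$, the form of $D$ on $\fgl(V)$ or $\fso(V)$ is a combination of
products of traces, whose coefficients are universal polynomials in $\dim V$. These
polynomials vanish, because products of traces are linearly independent for large
matrices. So $D$ vanishes on the ideal $\tilde\fg$ of Proposition~\ref{ideal}.

Since $D$ is connected, its form on $\fg$ is the sum of its forms on $\tilde\fg$ and on
$\fk$. As $\ad e_{12}$ maps $\fg$ into $\tilde\fg$, the morphism
\[
\varphi=D\circ(\ad e_{12}\ad e_{21}\otimes1\otimes\dots\otimes1)
\]
vanishes in $\cC'$. By \eqref{flat}, $F\varphi=0$ in $\cC[e]$ for some $F$ with nonzero
evaluation. As $\varphi$ is homogeneous in the $e_{ij}$, we may take $F$ homogeneous.

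Then $F\ad e_{12}\ad e_{21}$ is a morphism $\chi\colon Y_{\mathbf k}\otimes\fg\to\fg$ of
$\cC$, for some $\mathbf k$, and $D\circ(\chi\otimes1)=0$. Its partial trace over $\fg$ is
\[
T=2tF\cdot(e_{12},e_{21})\colon Y_{\mathbf k}\to\mathbf 1 .
\]
The evaluation of $T$ at the matrix units is nonzero. So the tensor $TP_{\mathbf k}$ is
nonzero in $\fg_0$, where $P_{\mathbf k}=\bigotimes P_{k_{ij}}$.

Put $T'=P_{\mathbf k}(TP_{\mathbf k})^\dagger\colon\mathbf 1\to Y_{\mathbf k}$. The form
is definite on the compact real form of $\fg_0$, so $TT'$ has nonzero value. Hence
$\kappa=\chi\circ(T'\otimes1)\in\End(\fg)=K$ has trace $\delta\kappa=TT'$ and is a unit.
But $\kappa D=0$. So $D=0$ in $\cC$, and therefore in $K\otimes_\Lambda F_n$. By faithful
flatness, $D$ vanishes already in the localization of Assumption~\ref{ass}.
\end{proof}

\section{The associative algebra}\label{sec-ass}

Let $S\subset\Lambda$ be the set of elements that are nonzero on both $\fsl_{N_0}$ and
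$\fso_{N_0}$, at $\hbar=1$. The ring $S^{-1}\Lambda$ has two maximal ideals. By
Theorem~\ref{faith}, a classically trivial element of $F_n$, $n\ge1$, vanishes in
$S^{-1}F_n$.

\subsection{The localized modules}
Let $O^{\fsl}$ be the local ring of $\Q[t,\hbar^2]$ at $t=N_0$, $\hbar=1$, where
$t=\hbar N$. Let $O^{\fso}$ be the local ring of $\Q[t,\hbar]$ at $t=N_0-2$, $\hbar=1$,
where $t=\hbar(N-2)$.

Consider products of factors $\hbar^{-1}\tr(y_{i_1}\cdots y_{i_k})$, with $k\ge2$, in
which each of $y_1,\dots,y_n$ occurs once. We regard them as functions on $\fsl_N$ or
$\fso_N$ for all large $N$. Let $T_n^{\fso}$ be their span over $O^{\fso}$. Let
$T_n^{\fsl}$ be the part of their span over $O^{\fsl}$ that is invariant under
$y\mapsto-y^T$. These are free modules of finite rank, and they are closed under
contractions. For $\fsl_N$, writing $\langle x\rangle=\hbar^{-1}\tr x$, this follows from
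$\langle1\rangle=t/\hbar^2$ and
\[
\sum_a\langle xe_a\rangle\langle e^ay\rangle
=\langle xy\rangle-\frac{\hbar^2}t\langle x\rangle\langle y\rangle,\qquad
\sum_a\langle e_axe^ay\rangle
=\hbar^2\langle x\rangle\langle y\rangle-\frac{\hbar^2}t\langle xy\rangle .
\]

\begin{Prop}\label{iso}
For $n\ge1$, evaluation $S^{-1}F_n\to T_n^{\fsl}\oplus T_n^{\fso}$ is injective. It is
bijective if $n\le N_0$.
\end{Prop}

\begin{proof}
Injectivity was just observed. For surjectivity we first show that
$S^{-1}\Lambda\to O^{\fsl}\times O^{\fso}$ is onto.

The image contains $t$, $\omega$ and $\sigma$, hence all symmetric polynomials in
$\alpha,\beta,\gamma$. The polynomial $(\alpha+\beta)(\beta+\gamma)(\gamma+\alpha)$ is
zero in the first factor and a unit in the second. So it suffices to treat the two
factors separately. With $s_2=\alpha\beta+\beta\gamma+\gamma\alpha$ and
$s_3=\alpha\beta\gamma$, we have
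\[
\hbar^2=-\frac{s_3}{4t}\quad\text{for }\fsl,\qquad
\hbar=\frac{4ts_2-9s_3}{8t^2+12s_2}\quad\text{for }\fso .
\]
The denominators are units; at the base point the second equals $8(t+6)(t-3)$. Thus the
image in each factor contains the generators of the polynomial ring. It also contains the
inverse of each of its elements with nonzero value, so it is the whole factor.

By Nakayama's lemma it remains to prove surjectivity at $N=N_0$, $\hbar=1$. For
$n\le N_0$ the products of traces remain linearly independent on $\fg_0$, by the second
fundamental theorem of invariant theory. The elements of $T_n$ are invariant under
$\mathrm{Aut}(\fg_0)$.

Schrijver's theorem \cite{Sc} states that a graded, contraction-closed subalgebra of the
tensor algebra of a Euclidean space, containing the metric, is the algebra of invariants
of a subgroup of the orthogonal group. Apply it to the compact form of $\fg_0$ and to the
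algebra generated by the bracket and the metric. It shows that possibly disconnected
Jacobi diagrams span all $\mathrm{Aut}(\fg_0)$-invariant tensors.

By \eqref{cubic}, $E$ is a multiple of $\psi(\psi-\alpha)(\psi-\beta)(\psi-\gamma)\pi$ in
$\fg_0$, and every term of this expression is connected. So any two components can be
joined, and connected diagrams suffice.
\end{proof}

\subsection{The vertex and the propagator}
For $\fg=\fso_N$ let $A$ be the matrix algebra $M_N$, with transposition as involution.
For $\fg=\fsl_N$ let $A=M_N\times M_N$, with $(x,y)^*=(y^T,x^T)$, and imbed $\fg$ by
$x\mapsto(x,-x^T)$. In both cases let $\tr_A$ be the total matrix trace divided by
$2\hbar$. The form $\tr_A(xy)$ restricts to the given form of $\fg$.

Let $\mu\colon\fg^{\otimes3}\to A$ be the product. Let
$r(x\otimes y\otimes z)=-z\otimes y\otimes x$, so that $\mu r=\mu^*$, where
$\mu^*(\xi)=(\mu\xi)^*$.

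The algebra $A$ is a sum of three (for $\fso_N$) or four (for $\fsl_N$) nonisomorphic
simple $\mathrm{Aut}(\fg)$-modules. They are the traceless skew part, the traceless
symmetric part, and one or two lines of scalars. The map $\mu$ has a nonzero component in
each of them. By the contraction rules, $\mu\mu^\dagger$ acts on each summand by an
element of $O^{\fsl}$ or $O^{\fso}$. This element is a unit, by definiteness on the
compact form. So there is a polynomial $p$, with coefficients in the same ring, such that
$\mu\,p(\mu^\dagger\mu)\,\mu^\dagger=\mathrm{id}_A$.

For $\xi,\eta,\zeta\in\fg^{\otimes3}$ and $y\in\fg$ define
\[
m(\xi,\eta,\zeta)=\tr_A(\mu\xi\,\mu\eta\,\mu\zeta),\qquad
\ell(y,\xi)=\tr_A(y\,\mu\xi),\qquad
\mathsf e=p(\mu^\dagger\mu).
\]
These tensors have $9$, $4$ and $6$ legs. By Proposition~\ref{iso}, each of them is the
evaluation of a single combination of \emph{connected} diagrams, with coefficients in
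$S^{-1}\Lambda$, for both families at once. We denote these combinations by the same
letters. We also regard $\ell$ as a map $\fg^{\otimes3}\to\fg$.

\begin{Lem}\label{ident}
The following identities hold in the modules $S^{-1}F_n$.
\begin{enumerate}
\item $m$ is cyclically symmetric, and $m(r\xi,r\eta,r\zeta)=m(\zeta,\eta,\xi)$. The
tensor $\mathsf e$ is symmetric and commutes with $r$, and $\ell r=-\ell$.
\item Two copies of $m$ joined by $\mathsf e$ form a tensor that is cyclically symmetric
in its four triples of legs.
\item With $\varpi=(1-r)/2$ we have
$m(\varpi\xi,\varpi\eta,\varpi\zeta)=\frac12([\ell\xi,\ell\eta],\ell\zeta)$. Moreover,
$\ell\,\mathsf e\,\ell^\dagger$ is the bubble divided by $2t$.
\end{enumerate}
\end{Lem}

\begin{proof}
All terms are connected. By Proposition~\ref{iso} it is enough to check the identities in
the two families.

Item (1) expresses the properties of the trace and of the involution. In (2) the tensor
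is the trace of a product of four elements of $A$. For (3), skew elements $x,y,z\in A$
satisfy $\tr_A(xyz)=\frac12\tr_A([x,y]z)$. The skew scalars present in the $\fsl$ case do
not contribute to this expression. Finally, $\ell$ is $\mu$ followed by the orthogonal
projection onto $\fg$, so $\ell\,\mathsf e\,\ell^\dagger$ evaluates to the identity.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}
\begin{proof}[Proof of (1)]
Given a band graph, make the following replacements.
\begin{itemize}
\item Each trivalent vertex becomes $m$, and each univalent vertex becomes $\ell$.
\item Each edge becomes three parallel strands passing through $\mathsf e$.
\item A twist becomes $r$.
\item A bead $g$ becomes the bead $g$ on each of the three strands.
\end{itemize}
The result $\Psi_0$ lies in $S^{-1}\cD(G)$. Beads can be pushed through $m$, $\mathsf e$
and $\ell$, so the bead moves are respected. The move (M1) is respected by
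Lemma~\ref{ident}(2), and (M2), (M3) by Lemma~\ref{ident}(1).

Now let $\Gamma$ be a diagram with $v$ trivalent vertices and $n$ legs. In
$\Psi_0\Phi(\Gamma)$ each inner edge carries $\mathsf e(1-r)=2\varpi\mathsf e\varpi$. Each
leg carries $\ell\,\mathsf e=\ell\,\mathsf e\varpi$. So every $m$ is surrounded by three
copies of $\varpi$. By Lemma~\ref{ident}(3), it may be replaced by half of a trivalent
vertex with three copies of $\ell$ attached. Each edge then carries
$\ell\,\mathsf e\,\ell^\dagger$, which may be removed. Thus
\[
\Psi_0\Phi(\Gamma)=2^{(v-n)/2}\,\Gamma .
\]

It remains to clear denominators. Choose $d\in S$ such that $m$, $\mathsf e$, $\ell$ and
$1/t$ have the common denominator $d$. Choose it also so that the finitely many
identities of Lemma~\ref{ident}, with denominators cleared, hold in the $F_n$ after
multiplication by $d$.

The moves preserve the numbers of copies of $m$, $\mathsf e$ and $\ell$. These numbers are
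$O(v)$, since $n\le v+2$. So using the numerators and one more factor $d$ gives a
well-defined map with values in $\cD(G)$. The computation of $\Psi_0\Phi$ uses $O(v)$
substitutions, each valid after multiplication by a bounded power of $d$. Hence, for a
constant $C$ independent of $G$ and $v$, a multiple $\Psi$ of this map satisfies
$\Psi\Phi=d^{Cv}$. Take $\Delta=d^C$.
\end{proof}

\begin{proof}[Proof of (2)]
The implication (b)$\Rightarrow$(c) follows from (1), and
(c)$\Rightarrow$(d)$\Rightarrow$(a) is clear.

The implication (a)$\Rightarrow$(b) is Bar-Natan's observation \cite{BN}, which we recall.
After symmetrizing over equal labels, we may assume that the legs are numbered. The forms
of $D$ on $\fgl_N$ and $\fso_N$ are obtained, up to nonzero factors, by evaluating
$\Phi(D)$ in the two algebras $A$. A surface gives a factor $N$ for each unmarked boundary
component and a trace for each marked one. For $\fgl_N$ one sums over the orientations of
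the surface, so nonorientable surfaces give zero.

For fixed $v$ and $n$ the Euler characteristic is fixed. An orientable surface is then
determined by its boundary words, up to simultaneous reversal, and by the number of
unmarked boundary components. So the vanishing on all $\fgl_N$ kills the orientable part
of $\Phi(D)$. A nonorientable surface is determined by the same data, with each word taken
up to reversal. So the vanishing on all $\fso_N$ kills the rest.
\end{proof}

\section{Consequences}\label{sec-cons}

\subsection{Vassiliev invariants of knots}
Let $\mathcal P\subset\cD(1)$ be spanned by the diagrams that have at least one leg and
whose legs all carry the same label. Its part $\mathcal P_d$ of degree $d\ge2$ is dual to
the space of primitive Vassiliev invariants of order $d$ modulo those of lower order
\cite{BN}. Reversing the orientation of the knot acts by $(-1)^k$ on diagrams with $k$
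legs. By \emph{torsion} we mean the elements killed by a power of $\Delta$.

\begin{Cor}
Every diagram in $\mathcal P$ with an odd number of legs and $v$ trivalent vertices is
killed by $\Delta^v$.
\end{Cor}

\begin{proof}
On $\fsl_N$ and $\fso_N$ such a diagram defines an odd polynomial that is invariant under
all automorphisms. On a Cartan subalgebra, $-1$ is induced by an automorphism. So the
polynomial vanishes, and Theorem~\ref{main}(2) applies.
\end{proof}

\begin{Cor}
As $d\to\infty$,
\[
\log\dim(\mathcal P_d/\text{torsion})\sim\pi\sqrt{2d/3}.
\]
\end{Cor}

\begin{proof}
By Theorem~\ref{main}(2), the quotient is $\Phi(\mathcal P_d)$. A diagram of degree $d$
has $k\le d+1$ legs. Up to sign, a surface occurring in its thickening is determined by a
partition of $k$, the number of unmarked boundary components, and its orientability. The
Hardy--Ramanujan formula gives the upper bound.

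The lower bound is Dasbach's theorem \cite{Da}, which builds on an idea of Kontsevich. It
shows that the $\fgl_N$ weight systems detect more than $e^{c\sqrt d}$ independent
elements of $\mathcal P_d$, for each $c<\pi\sqrt{2/3}$ and all large $d$.
\end{proof}

\subsection{Wilson loop classes}
For odd $m\ge5$, weight systems of order $d$ give cohomology classes of degree $(m-3)d$ on
the space of knots in $\mathbb R^m$. The weight system is recovered by evaluating the
class on cycles obtained from singular knots \cite{CCL}. By Theorem~\ref{main}(2), the
primitive classes attached to $\fsl_N$ and $\fso_N$ are exactly those whose weight systems
vanish on torsion.

More generally, let $w$ be any linear form on $\cD(G)$. The form
$D\mapsto w(\Delta^vD)$ on $\cD_v(G)$ equals $(w\Psi)\circ\Phi$. So it is obtained from a
function of band graphs with holonomy in $G$ that is invariant under the moves of an
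associative algebra with trace and involution. This answers the question of \cite{CR} for
trivalent graphs, up to the factor $\Delta^v$.

\begin{Rem}
That factor cannot be dropped, since $\ker\Phi\neq0$ by \cite{V1}. In fact
Theorem~\ref{main} shows that $\Delta$ vanishes on every simple metric Lie superalgebra
whose weight system does not factor through $\Phi$. Our proof does not give an explicit
$\Delta$.
\end{Rem}

\end{document}
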